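\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\omega_R}
\newcommand{\lt}{\otimes^{\mathrm L}}

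\begin{document}

\title[Lengths of Semidualizing Modules]{Negative Intersection Multiplicities and the Lengths of Semidualizing Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Artinian local ring with canonical module $\w$. In the graded case, the Tachikawa conjecture can be proved by computing lengths of tensor products with $\w$, and the same computation shows that a semidualizing module has the length of the ring. Cooper and Sather-Wagstaff asked whether this equality, stated for multiplicities, holds over all local rings. We show that it fails over every field, and we determine which length ratios occur: among the tensor factors of $\w$, the only constraint is the one imposed by Matlis duality. We also show that tensoring with $\w$ can scale the length of a cyclic totally reflexive module by any positive rational number. The examples are built from the module of Dutta, Hochster, and McLaughlin with negative intersection multiplicity.
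\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring. Our starting point is the commutative form of the first Tachikawa conjecture, due to Avramov-Buchweitz-\c{S}ega \cite{AB05}:

\begin{conj}\label{tachikawa}
A Cohen-Macaulay local ring $R$ with canonical module $\w$ is Gorenstein provided $\Ext^i_R(\w,R)=0$ for all $i>0$.
\end{conj}

Conjecture \ref{tachikawa} reduces to the Artinian case, where its hypothesis says that $\Tor^R_i(\w,\w)=0$ for all $i>0$. It holds for generically Gorenstein rings \cite{AB05,HH05} and for positively graded algebras \cite{Ze90,LM22}. Two natural strengthenings have recently been refuted. Lyle-Maitra \cite{LM24} showed that $\m\Ext^i_R(\w,R)=0$ for all $i>0$ does not force $R$ to be nearly Gorenstein, and B\"ohmler-Marczinzik \cite{BM26} found a non-Gorenstein Artinian ring with $\Ext^1_R(\w,R)=0$.

Both positive results can be proved by counting ranks or lengths. If $R$ is a positively graded Artinian algebra and $M,N$ are graded modules with $\Tor^R_i(M,N)=0$ for $i>0$, then Hilbert series give
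\begin{equation}\label{lengthformula}
l_R(M \otimes_R N)\, l_R(R)=l_R(M)\, l_R(N).
\end{equation}
For $M=N=\w$ this says that $\w \otimes_R \w$ has the length of $R$. Away from characteristic $2$, a refinement of this count gives $\bigwedge^2_R(\w)=0$, which proves the conjecture (see \cite{LM22}).

Formula \eqref{lengthformula} is easily broken by arbitrary modules (Remark \ref{easy}). The issue for Conjecture \ref{tachikawa} is whether it survives without a grading for $\w$ and its relatives, that is, whether these behave like modules of rank one. Recall that a module $C$ is \emph{semidualizing} if the homothety $R \to \Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for all $i>0$. Both $R$ and $\w$ are semidualizing. Cooper and Sather-Wagstaff \cite{CS13} raised the following:

\begin{question}\label{csw}
Let $C$ be a semidualizing module over a local ring $(R,\m)$. Is $e_R(J,C)=e_R(J,R)$ for every $\m$-primary ideal $J$? In particular, if $R$ is Artinian, is $l_R(C)=l_R(R)$?
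\end{question}

The answer is affirmative for generically Gorenstein rings, and it is verified in \cite{CS13} for rings defined by monomial ideals or by fat point schemes. In the Artinian case, Question \ref{csw} is exactly \eqref{lengthformula} for $C$ and its Matlis dual, whose tensor product is $\w$. We show that the answer is negative in general (see Corollary \ref{anyratio}):

\begin{theorem}\label{introthm1}
For every field $k$ and every positive rational number $q$, there is an Artinian local $k$-algebra $R$ with a semidualizing module $C$ such that $l_R(C)=q\, l_R(R)$.
\end{theorem}

This is a special case of a classification. Write $[n]=\{1,\dots,n\}$. We call $C_1,\dots,C_n$ a \emph{factorization} of $\w$ if, for each $S \subseteq [n]$, the derived tensor product of the $C_i$ with $i \in S$ is a semidualizing module $C_S$, and $C_{[n]} \cong \w$. Such families go back to Gerko \cite{Ge05}. When everything is graded, each $C_S$ has the length of $R$. Our main result says that in general only the symmetry coming from Matlis duality remains (see Theorem \ref{mainthm}):

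\begin{theorem}\label{introthm2}
Let $k$ be a field, let $n \ge 2$, and let $\lambda$ assign a positive rational number to each subset of $[n]$. The following are equivalent:
\begin{enumerate}
\item[$(1)$] There are an Artinian local $k$-algebra $R$ with residue field $k$ and a factorization $C_1,\dots,C_n$ of $\w$ with $l_R(C_S)=\lambda(S)\,l_R(R)$ for all $S$.
\item[$(2)$] $\lambda(\emptyset)=1$ and $\lambda(S)=\lambda([n] \setminus S)$ for all $S$.
\end{enumerate}
\end{theorem}

As a consequence, \eqref{lengthformula} fails for $\w$ itself, even against a cyclic module (see Theorem \ref{cyclic}):

\begin{theorem}\label{introthm3}
For every field $k$ and every positive rational number $q$, there are an Artinian local $k$-algebra $R$ and a nonzero cyclic totally reflexive $R$-module $M$ such that $\Tor^R_i(M,\w)=0$ for all $i>0$ and
\[l_R(M \otimes_R \w)=l_R(\Hom_R(M,R))=q\, l_R(M).\]
\end{theorem}

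In positive dimension, the ratio $e_R(J,C)/e_R(J,R)$ need not even be independent of $J$ (see Theorem \ref{posdim}).

We do not settle Conjecture \ref{tachikawa}, since our examples do not involve the pair $(\w,\w)$. They do show that it cannot be reached through a general length formula for modules that are Tor-independent of $\w$, or for semidualizing modules.

The essential input is the theorem of Dutta-Hochster-McLaughlin \cite{DH85} on negative intersection multiplicities. The passage from totally reflexive algebras to semidualizing modules is also classical \cite{Go84,AF97,HJ06}. To our knowledge, what is new is the observation that a negative intersection multiplicity separates the length of a totally reflexive module from that of its dual, together with the realization theorems derived from it.

The paper is organized as follows. Section \ref{background} fixes notation and records the necessary conditions on lengths. Section \ref{prelim} develops the three tools in the construction: intersection multiplicities, tensor products of algebras, and relative duals. The main theorems are proved in Section \ref{main}. Section \ref{counterex} works out one counterexample to Question \ref{csw} numerically and discusses which of its features are needed.

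\section{Background and Notation}\label{background}

All rings are commutative and Noetherian, and all modules are finitely generated except for terms of injective resolutions. We fix a field $k$. By an \emph{Artinian algebra} we mean an Artinian local $k$-algebra with residue field $k$. Over such an algebra $R$, length is dimension over $k$, and we denote it by $l(-)$. We set $(-)^\vee:=\Hom_k(-,k)$, so that $\w=R^\vee$ and $(-)^\vee \cong \Hom_R(-,\w)$. We write $(-)^*$ for the dual with respect to the ring at hand, $e_R(J,M)$ for the Hilbert-Samuel multiplicity, and $R \ltimes X$ for the trivial extension of $R$ by a module $X$.

\begin{defn}
Let $E$ be an $R$-module. An $R$-module $X$ is \emph{totally $E$-reflexive} if the biduality map $X \to \Hom_R(\Hom_R(X,E),E)$ is bijective and
\[\Ext^i_R(X,E)=0=\Ext^i_R(\Hom_R(X,E),E) \quad \text{for all } i>0.\]
When $E=R$ we say that $X$ is \emph{totally reflexive}.
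\end{defn}

A module is totally reflexive exactly when it has a \emph{complete resolution}. This is an exact complex $T$ of finitely generated free modules, with $T^*$ also exact, such that the module is $\coker(T_1 \to T_0)$. Maximal Cohen-Macaulay modules over a Gorenstein local ring are totally reflexive, and every module over an Artinian algebra $R$ is totally $\w$-reflexive.

\begin{prop}\label{necessary}
Let $R$ be an Artinian algebra.
\begin{enumerate}
\item[$(1)$] If $C$ is semidualizing, then so is $C^\vee$, and $C,C^\vee$ is a factorization of $\w$.
\item[$(2)$] If $C_1,\dots,C_n$ is a factorization of $\w$, then $C_S^\vee \cong C_{[n] \setminus S}$ for all $S$.
\item[$(3)$] If $R$ is positively graded, then \eqref{lengthformula} holds for graded modules $M,N$ with $\Tor^R_i(M,N)=0$ for all $i>0$. Hence $l(C)=l(R)$ for every graded semidualizing module $C$.
\end{enumerate}
\end{prop}

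\begin{proof}
For $(1)$, Matlis duality identifies $\Ext^i_R(C^\vee,C^\vee)$ with $\Ext^i_R(C,C)$, compatibly with homotheties. Also $(C \lt_R C^\vee)^\vee \simeq \RHom_R(C,C) \simeq R$, so $C \lt_R C^\vee \simeq \w$.

For $(2)$, put $C=C_S$ and $C'=C_{[n] \setminus S}$. The isomorphism $C \lt_R C' \simeq \w$ is adjoint to a map $\theta:C' \to C^\vee$. The map $\RHom_R(C',\theta)$ is the homothety $R \to \RHom_R(\w,\w)$, so the cone $Z$ of $\theta$ satisfies $\RHom_R(C',Z)\simeq 0$. If $H$ were the lowest nonzero cohomology module of $Z$, this would give $\Hom_R(C',H)=0$. That is impossible for nonzero modules of finite length over a local ring, so $\theta$ is bijective.

For $(3)$, let $F$ be the minimal graded free resolution of $M$. Taking Euler characteristics of $F$ and of $F \otimes_R N$ in each internal degree gives the identity of Hilbert series $H_{M \otimes N}(t)H_R(t)=H_M(t)H_N(t)$. Setting $t=1$ yields \eqref{lengthformula}. By $(1)$ it applies to $C$ and $C^\vee$, and gives $l(R)^2=l(C)^2$.
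\end{proof}

\section{Preliminary Results}\label{prelim}

\subsection{Intersection Multiplicities}\label{intsection}

We work over the three-dimensional hypersurface
\[A:=k[x,y,u,v]_{(x,y,u,v)}/(xy-uv), \qquad \p:=(x,u), \qquad \q:=(x,v).\]
For an $A$-module $N$ of finite length and finite projective dimension, set
\[\chi(N):=\sum_{i \ge 0} (-1)^i\, l(\Tor^A_i(A/\p,N)).\]

\begin{theorem}[Dutta-Hochster-McLaughlin \cite{DH85}]\label{dhm}
For every field $k$, there is an $A$-module $N$ of length $15$ and finite projective dimension with $\chi(N)=-1$.
\end{theorem}

The rings $A/\p$ and $A/\q$ are regular of dimension $2$, so $\p$ and $\q$ are maximal Cohen-Macaulay. In $A/(x)$ the annihilator of $u$ is generated by $v$, and therefore $(x:\p)=(x:u)=\q$. It follows that $\p^* \cong \q$ and that there is an exact sequence
\begin{equation}\label{pq}
0 \to \q \to A^{\oplus 2} \to \p \to 0.
\end{equation}

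\begin{lem}\label{basechange}
Let $Q$ be an Artinian algebra with a local $k$-algebra map $A \to Q$ such that $\pd_A(Q)<\infty$. Then $W:=\p \otimes_A Q$ is a totally reflexive $Q$-module, and
\[l(W)=l(Q)-\chi(Q), \qquad l(W^*)=l(Q)+\chi(Q).\]
\end{lem}

\begin{proof}
Let $T$ be a complete resolution of $\p$ over $A$. An exact complex of free modules stays exact after tensoring with a module of finite projective dimension, by induction on that dimension. Hence $T \otimes_A Q$ and its $Q$-dual $T^* \otimes_A Q$ are exact. Thus $W$ is totally reflexive and $\Tor^A_i(\p,Q)=0$ for all $i>0$. Moreover,
\[W^* = \ker(T_0^* \otimes Q \to T_1^* \otimes Q) \cong \coker(T_{-2}^* \otimes Q \to T_{-1}^* \otimes Q) \cong \p^* \otimes_A Q \cong \q \otimes_A Q.\]
Additivity of Euler characteristics on $0 \to \p \to A \to A/\p \to 0$ gives $l(W)=l(Q)-\chi(Q)$. The sequence \eqref{pq} remains exact after tensoring with $Q$, so $l(W^*)=2\,l(Q)-l(W)$.
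\end{proof}

The module of Theorem \ref{dhm} is not a ring, but a trivial extension turns it into one without changing $\chi$.

\begin{prop}\label{seed}
There are an Artinian algebra $Q$ and a totally reflexive $Q$-module $W$ with $l(W)=l(Q)+1$ and $l(W^*)=l(Q)-1$.
\end{prop}

\begin{proof}
Let $N$ be as in Theorem \ref{dhm}. Choose a system of parameters $f_1,f_2,f_3$ of $A$ inside $\Ann_A(N)$ and set $B:=A/(f_1,f_2,f_3)$. The Koszul complex on the $f_i$ resolves $B$. So $\chi(B)$ is the Koszul Euler characteristic of three elements on the two-dimensional module $A/\p$, which is $0$ \cite[Theorem 4.7.6]{BH93}.

Set $Q:=B \ltimes N$. This is an Artinian algebra, and $Q=B \oplus N$ as an $A$-module. Hence $\pd_A(Q)<\infty$ and $\chi(Q)=-1$. Now apply Lemma \ref{basechange}.
\end{proof}

\subsection{Tensor Products of Algebras}\label{tensorsection}

Let $Q_1$ be an Artinian algebra and let $Q_2$ be a local $k$-algebra, so that $Q_1 \otimes_k Q_2$ is Noetherian and local. Tensoring free resolutions over $k$ gives the K\"unneth isomorphisms
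\[\Ext_{Q_1 \otimes Q_2}(X_1 \otimes_k X_2,Y_1 \otimes_k Y_2) \cong \Ext_{Q_1}(X_1,Y_1) \otimes_k \Ext_{Q_2}(X_2,Y_2),\]
and likewise for $\Tor$. These are compatible with biduality and evaluation maps. In particular, if $X_1$ and $X_2$ are totally reflexive, then so is $X_1 \otimes_k X_2$, and its dual is $X_1^* \otimes_k X_2^*$. Taking tensor powers of the pair in Proposition \ref{seed}, we obtain:

\begin{cor}\label{skew}
For every $\epsilon>0$ there are an Artinian algebra $Q_1$ and a totally reflexive $Q_1$-module $W$ with $0<l(W^*)<\epsilon\, l(W)$.
\end{cor}

Now fix an Artinian algebra $Q_1$ and an integer $m \ge 1$, and set $Q:=Q_1^{\otimes m}$. For $S \subseteq [m]$, let $E_S$ be the $Q$-module whose $i$th tensor factor is $\omega_{Q_1}$ for $i \in S$ and $Q_1$ for $i \notin S$. Then
\begin{equation}\label{ES}
E_S^\vee \cong E_{[m] \setminus S}, \qquad E_S \lt_Q E_{S'} \simeq E_{S \cup S'} \quad \text{if } S \cap S'=\emptyset.
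\end{equation}
Call a $Q$-module \emph{admissible} if it is a finite direct sum of modules $X_1 \otimes_k \cdots \otimes_k X_m$ with each $X_i$ totally reflexive over $Q_1$.

\begin{lem}\label{admissible}
Let $X$ be an admissible $Q$-module and let $S \subseteq [m]$.
\begin{enumerate}
\item[$(1)$] $X^*$ is admissible and $X$ is totally $E_S$-reflexive.
\item[$(2)$] $\Tor^Q_i(E_S,X)=0$ for all $i>0$.
\item[$(3)$] The evaluation map $E_S \otimes_Q X^* \to \Hom_Q(X,E_S)$ is bijective.
\item[$(4)$] If $X=X_1 \otimes_k \cdots \otimes_k X_m$, then $l(E_S \otimes_Q X)=\prod_{i \in S} l(X_i^*) \prod_{i \notin S} l(X_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
By additivity and the K\"unneth isomorphisms, we may suppose $m=1$. The case $E_S=Q$ is clear, so let $E_S=\omega_Q$. Claim $(1)$ is Matlis duality. The isomorphisms $\Tor^Q_i(\omega_Q,X)^\vee \cong \Ext^i_Q(X,Q)$ give $(2)$ and $(4)$. The Matlis dual of the map in $(3)$ is the biduality map $X \to X^{**}$, which is bijective.
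\end{proof}

\subsection{Relative Duals}\label{dualsection}

The following is well known (cf. \cite{Go84,AF97}). We include the short proof.

\begin{lem}\label{reldual}
Let $Q \to R$ be a module-finite local homomorphism. Let $E$ be a $Q$-module with $\Ext^i_Q(R,E)=0$ for all $i>0$, and set $D:=\Hom_Q(R,E)$.
\begin{enumerate}
\item[$(1)$] For each $R$-module $Y$ and each $i$, we have $\Ext^i_R(Y,D) \cong \Ext^i_Q(Y,E)$.
\item[$(2)$] If $R$ is totally $E$-reflexive as a $Q$-module, then $D$ is a semidualizing $R$-module.
\end{enumerate}
\end{lem}

\begin{proof}
If $I$ is an injective resolution of $E$ over $Q$, then $\Hom_Q(R,I)$ is an injective resolution of $D$ over $R$. Adjunction now gives $(1)$. For $(2)$, take $Y=D$. The positive Ext modules vanish, and the homothety $R \to \Hom_R(D,D)$ becomes the biduality map $R \to \Hom_Q(D,E)$.
\end{proof}

\begin{prop}\label{factorization}
Keep the notation of Section \ref{tensorsection}. Let $X$ be an admissible $Q$-module, and set
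\[R:=Q \ltimes X, \qquad C_i:=E_{\{i\}} \otimes_Q R \quad (1 \le i \le m), \qquad C_{m+1}:=\Hom_Q(R,Q).\]
Then $C_1,\dots,C_{m+1}$ is a factorization of $\w$, and $C_S \cong E_S \otimes_Q R$ for $S \subseteq [m]$.
\end{prop}

\begin{proof}
As $Q$-modules, $R=Q \oplus X$ and $C_{m+1}=Q \oplus X^*$ are admissible. Let $S \subseteq [m]$. By Lemma \ref{admissible} (2), we have $C_i \simeq E_{\{i\}} \lt_Q R$ for $i \le m$. By \eqref{ES}, the derived tensor product over $R$ of the $C_i$ with $i \in S$ is therefore
\[E_S \lt_Q R \simeq E_S \otimes_Q R.\]
Tensoring further with $C_{m+1}$ and using Lemma \ref{admissible} (2) and (3), we obtain
\[E_S \lt_Q \Hom_Q(R,Q) \simeq E_S \otimes_Q \Hom_Q(R,Q) \cong \Hom_Q(R,E_S).\]
The last isomorphism is $R$-linear by naturality. So all the derived tensor products in question are modules.

Each $\Hom_Q(R,E_S)$ is semidualizing by Lemmas \ref{admissible} (1) and \ref{reldual} (2). Since
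\[(E_S \otimes_Q R)^\vee \cong \Hom_Q(R,E_{[m] \setminus S}),\]
Proposition \ref{necessary} (1) shows that each $E_S \otimes_Q R$ is semidualizing as well. Finally, $C_{[m+1]} \cong \Hom_Q(R,Q^\vee) \cong R^\vee=\w$.
\end{proof}

\section{Main Results}\label{main}

The remaining task is to choose the module $X$ in Proposition \ref{factorization} so as to hit prescribed lengths.

\begin{lem}\label{linear}
Let $m \ge 1$, and let $\lambda_1,\dots,\lambda_s$ be functions from the subsets of $[m]$ to the positive rationals. There are an Artinian algebra $Q_1$, admissible modules $Y_1,\dots,Y_s$ over $Q=Q_1^{\otimes m}$, and positive integers $h_1,\dots,h_s$ such that
\[l\big(E_S \otimes_Q (Q \oplus Y_j)\big)=h_j\lambda_j(S) \quad \text{for all } S \subseteq [m] \text{ and all } j.\]
\end{lem}

\begin{proof}
Let $W$ be a nonzero totally reflexive module over an Artinian algebra $Q_1$, and set $a:=l(W)$ and $b:=l(W^*)$. For $T \subseteq [m]$, let $W_T$ be the admissible module whose $i$th tensor factor is $W^*$ for $i \in T$ and $W$ for $i \notin T$. Lemma \ref{admissible} (4) gives
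\[G_{S,T}:=l(E_S \otimes_Q W_T)=a^{m-|S \triangle T|}\,b^{|S \triangle T|},\]
where $S \triangle T$ is the symmetric difference. Every row of the matrix $G=(G_{S,T})$ sums to $c:=(a+b)^m$. The matrix $a^{-m}G$ depends only on $b/a$, and tends to the identity as $b/a \to 0$. By Corollary \ref{skew}, we may therefore choose $Q_1$ and $W$ so that $G$ is invertible and each of the rational vectors $\nu_j:=G^{-1}\lambda_j$ has positive entries.

Pick $h_j$ so that every $h_j\nu_j(T)$ is an integer greater than $l(Q)$, and set
\[Y_j:=Q^{\oplus (c-1)} \oplus \bigoplus_{T \subseteq [m]} W_T^{\oplus (h_j\nu_j(T)-l(Q))}.\]
As $l(E_S)=l(Q)$, we get
\[l\big(E_S \otimes_Q (Q \oplus Y_j)\big)=c\,l(Q)+\sum_T G_{S,T}\big(h_j\nu_j(T)-l(Q)\big)=h_j\lambda_j(S).\qedhere\]
\end{proof}

\begin{theorem}\label{mainthm}
Let $n \ge 2$, and let $\lambda$ be a function from the subsets of $[n]$ to the positive rationals. The following are equivalent:
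\begin{enumerate}
\item[$(1)$] There are an Artinian algebra $R$ and a factorization $C_1,\dots,C_n$ of $\w$ with $l(C_S)=\lambda(S)\,l(R)$ for all $S \subseteq [n]$.
\item[$(2)$] $\lambda(\emptyset)=1$ and $\lambda(S)=\lambda([n] \setminus S)$ for all $S \subseteq [n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1) \Rightarrow (2)$ follows from $C_\emptyset=R$ and Proposition \ref{necessary} (2).

Assume $(2)$ and set $m:=n-1$. Apply Lemma \ref{linear} with $s=1$ to the restriction of $\lambda$ to subsets of $[m]$, obtaining $Q$, $Y$, and $h$. Let $R:=Q \ltimes Y$, and let $C_1,\dots,C_n$ be the factorization of Proposition \ref{factorization}. For $S \subseteq [m]$ we have
\[l(C_S)=l(E_S \otimes_Q R)=h\lambda(S).\]
The case $S=\emptyset$ shows that $h=l(R)$. If instead $n \in S$, then $[n] \setminus S \subseteq [m]$, and Proposition \ref{necessary} (2) gives
\[l(C_S)=l(C_{[n] \setminus S})=h\lambda([n] \setminus S)=h\lambda(S).\qedhere\]
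\end{proof}

Taking $n=2$ and $\lambda(\{1\})=\lambda(\{2\})=q$ answers Question \ref{csw}:

\begin{cor}\label{anyratio}
For every positive rational $q$ there are an Artinian algebra $R$ and a semidualizing $R$-module $C$ with $l(C)=q\,l(R)$.
\end{cor}

We next transfer this to the canonical module. The ring used below is the one studied by Holm-J{\o}rgensen \cite{HJ06}.

\begin{theorem}\label{cyclic}
For every positive rational $q$ there are an Artinian algebra $R$ and a nonzero cyclic totally reflexive $R$-module $M$ such that $\Tor^R_i(M,\w)=0$ for all $i>0$ and $l(M \otimes_R \w)=l(M^*)=q\,l(M)$.
\end{theorem}

\begin{proof}
By Corollary \ref{anyratio}, there is an Artinian algebra $Q$ with a semidualizing module $C$ of length $q\,l(Q)$. Set $R:=Q \ltimes C$ and $M:=R/(0 \ltimes C) \cong Q$.

Let $\pi:R \to C$ be the projection. The $R$-linear map $R \to \Hom_Q(R,C)$ sending $1$ to $\pi$ is the direct sum of the homothety $Q \to \Hom_Q(C,C)$ and the isomorphism $C \to \Hom_Q(Q,C)$, so it is bijective. Also $\Ext^i_Q(R,C)=0$ for $i>0$. Lemma \ref{reldual} (1) therefore gives
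\[\Ext^i_R(Y,R) \cong \Ext^i_Q(Y,C) \quad \text{for every $R$-module } Y.\]
Taking $Y=M$ shows that $M^* \cong C$ and that $\Ext^i_R(M,R)=0$ for $i>0$. Taking $Y=M^*$ shows that $l(M^{**})=l(Q)=l(M)$ and that $\Ext^i_R(M^*,R)=0$ for $i>0$. Since $C$ is faithful over $Q$, the module $M^*$ has annihilator $0 \ltimes C$. Thus the biduality map of the cyclic module $M$ is injective, and hence bijective.

So $M$ is totally reflexive with $l(M^*)=q\,l(M)$. The remaining claims follow from $\Tor^R_i(M,\w)^\vee \cong \Ext^i_R(M,R)$.
\end{proof}

In positive dimension, the length ratio can be prescribed separately on each irreducible component.

\begin{theorem}\label{posdim}
Let $d \ge 1$ and let $q_1,\dots,q_s$ be positive rationals. There are a complete Cohen-Macaulay local $k$-algebra $(R,\m)$ of dimension $d$, with exactly $s$ minimal primes $\p_1,\dots,\p_s$, and a semidualizing $R$-module $C$ such that
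\[l_{R_{\p_j}}(C_{\p_j})=q_j\, l_{R_{\p_j}}(R_{\p_j}) \quad \text{for all } j.\]
Moreover, each $q_j$ is a limit of ratios $e_R(J,C)/e_R(J,R)$ with $J$ an $\m$-primary ideal.
\end{theorem}

\begin{proof}
Apply Lemma \ref{linear} with $m=1$, $\lambda_j(\emptyset)=1$, and $\lambda_j(\{1\})=q_j$. Together with Lemma \ref{admissible} (4), it yields an Artinian algebra $Q$ and totally reflexive $Q$-modules $Y_j$ with
\[l(Q)+l(Y_j)=h_j, \qquad l(Q)+l(Y_j^*)=q_jh_j.\]
Set $g_j:=z_0-z_1^j$, and let
\[P:=k[\![z_0,\dots,z_d]\!]/(g_1 \cdots g_s), \qquad P_j:=P/(g_j) \cong k[\![z_1,\dots,z_d]\!].\]
The ring $P$ is a reduced hypersurface. Each $P_j$ is maximal Cohen-Macaulay, hence totally reflexive, over $P$, and $P_j^* \cong (0:_P g_j) \cong P_j$. Define
\[Q':=Q \otimes_k P, \qquad R:=Q' \ltimes \bigoplus_{j=1}^s (Y_j \otimes_k P_j), \qquad C:=\Hom_{Q'}(R,Q').\]
By the K\"unneth isomorphisms, $R$ is totally reflexive over $Q'$ and
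\[C \cong Q' \oplus \bigoplus_{j=1}^s (Y_j^* \otimes_k P_j)\]
as $Q'$-modules. Lemma \ref{reldual} (2) shows that $C$ is semidualizing.

The ring $R$ is a maximal Cohen-Macaulay $P$-module, so it is complete and Cohen-Macaulay of dimension $d$. The natural surjection $R \to P$ has nilpotent kernel. Hence the minimal primes $\p_j$ of $R$ correspond to the ideals $(g_j)$, and length at $\p_j$ is dimension over the field $P_{(g_j)}$. This dimension is $h_j$ for $R$ and $q_jh_j$ for $C$, which proves the first claim.

By the associativity formula \cite[Corollary 4.7.8]{BH93},
\[\frac{e_R(J,C)}{e_R(J,R)}=\frac{\sum_i q_ih_i\,e_R(J,P_i)}{\sum_i h_i\,e_R(J,P_i)}.\]
Fix $j$, and for $t>s$ set $J_t:=(g_j+z_1^t,z_2,\dots,z_d)R$. On $P_i$, the first generator becomes $z_1^i-z_1^j+z_1^t$. Thus $J_t$ is $\m$-primary, $e_R(J_t,P_j)=t$, and $e_R(J_t,P_i)=\min\{i,j\}$ for $i \ne j$. The ratio tends to $q_j$ as $t \to \infty$.
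\end{proof}

In particular, when $q_1<1<q_2$, a single semidualizing module has larger multiplicity than the ring for some $J$ and smaller multiplicity for others.

\section{A Counterexample}\label{counterex}

We close by following the construction through in its simplest instance. No attempt is made to keep the lengths small.

\begin{example}\label{explicit}
Let $A$ and $N$ be as in Section \ref{intsection}. Set
\[B:=A/(x^{15},y^{15},(u+v)^{15}), \qquad Q:=B \ltimes N, \qquad W:=\coker\begin{pmatrix} u & y \\ -x & -v \end{pmatrix},\]
where the matrix is taken over $Q$. Then $R:=Q \ltimes W$ is an Artinian algebra of length $13531$, and $C:=\Hom_Q(R,Q)$ is a semidualizing $R$-module of length $13529$.
\end{example}

\begin{proof}
We have $A/(x,y,u+v) \cong k[u]/(u^2)$, so $x,y,u+v$ is a system of parameters of colength $2$. As $A$ is Cohen-Macaulay, $l(B)=2 \cdot 15^3=6750$. Since $N$ has length $15$, it is killed by the fifteenth power of the maximal ideal. So $N$ is a $B$-module and $l(Q)=6765$.

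The displayed matrix presents $\p$ over $A$, so $W \cong \p \otimes_A Q$. By the proof of Proposition \ref{seed}, $W$ is totally reflexive with $l(W)=6766$ and $l(W^*)=6764$. Lemma \ref{reldual} (2) shows that $C$ is semidualizing. Finally, $R=Q \oplus W$ and $C=Q \oplus W^*$ as $Q$-modules.
\end{proof}

\begin{remark}\label{easy}
It is much easier to violate \eqref{lengthformula} with modules unrelated to $\w$. Over $R=k[\![s,t]\!]/(st,t^2-s^3)$, which has length $5$, take $M=R/(s)$ and $M'=R/(t-s^2)$. The resolution of $M$ alternates between multiplication by $s$ and by $t$, and it stays exact on $M' \cong k[s]/(s^3)$. Here $l(M)=2$, $l(M')=3$, and $l(M \otimes_R M')=1$. Examples of this kind say nothing about Question \ref{csw}, because over a Gorenstein ring the canonical module and all semidualizing modules are free.
\end{remark}

\begin{remark}
Several features of Example \ref{explicit} are forced. By Proposition \ref{necessary} (3), there is no positive grading on $R$ for which $C$ is graded. The size of the matrix is the smallest possible for a resolution with constant Betti numbers: a module whose complete resolution consists of $1 \times 1$ matrices is isomorphic to its dual.

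For matrices of the shape used here, an intersection multiplicity is the only possible source of the discrepancy. Indeed, suppose a $2 \times 2$ matrix over the maximal ideal of an Artinian algebra $Q$ has determinant $0$ and forms an exact periodic complex with its adjugate. Its entries define a map $A \to Q$ with $\Tor^A_i(\p,Q)=0$ for all $i>0$. Over a hypersurface, such vanishing forces one of the two modules to have finite projective dimension \cite{HW97}, so $\pd_A(Q)<\infty$. Lemma \ref{basechange} then shows that the cokernel $W$ of the matrix satisfies $l(W^*)-l(W)=2\chi(Q)$.
\end{remark}

\begin{thebibliography}{DHM85}

\bibitem[AB\c{S}05]{AB05}
L.~L. Avramov, R.-O. Buchweitz, and L.~M. \c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

\bibitem[AF97]{AF97}
L.~L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms and finite Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{75} (1997), 241--270.

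\bibitem[BH93]{BH93}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998 (first edition 1993).

\bibitem[BM26]{BM26}
B. B\"ohmler and R. Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, arXiv:2608.09701.

\bibitem[CSW13]{CS13}
S.~M. Cooper and S. Sather-Wagstaff, \emph{Multiplicities of semidualizing modules}, Comm. Algebra \textbf{41} (2013); arXiv:1001.2632.

\bibitem[DHM85]{DH85}
S.~P. Dutta, M. Hochster, and J.~E. McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. \textbf{79} (1985), 253--291.

\bibitem[Ger05]{Ge05}
A. Gerko, \emph{On the structure of the set of semidualizing complexes}, Illinois J. Math. \textbf{48} (2004), 965--976.

\bibitem[Gol84]{Go84}
E.~S. Golod, \emph{G-dimension and generalized perfect ideals}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 62--66.

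\bibitem[HH05]{HH05}
D. Hanes and C. Huneke, \emph{Some criteria for the Gorenstein property}, J. Pure Appl. Algebra \textbf{201} (2005), 4--16.

\bibitem[HJ06]{HJ06}
H. Holm and P. J{\o}rgensen, \emph{Semi-dualizing modules and related Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{205} (2006), 423--445.

\bibitem[HW97]{HW97}
C. Huneke and R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem[LM24]{LM24}
J. Lyle and S. Maitra, \emph{Annihilators of (co)homology and their influence on the trace ideal}, arXiv preprint, September 2024.

\bibitem[LMS22]{LM22}
J. Lyle, J. Monta\~no, and K. Sather-Wagstaff, \emph{Exterior powers and Tor-persistence}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2007.09174.

\bibitem[Zen90]{Ze90}
Q. Zeng, \emph{Vanishing of Hochschild's cohomologies $H^i(A \otimes A)$ and gradability of a local commutative algebra $A$}, Tsukuba J. Math. \textbf{14} (1990).

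\end{thebibliography}

\end{document}
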